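\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\PP{\mathbf{P}}
\def\Quad{\mathbf{Q}}
\def\CC{\mathbb{C}}
\def\kk{\Bbbk}
\def\Oc{\mathcal{O}}
\def\Dc{\mathcal{D}}
\def\Gc{\mathcal{G}}
\def\Bc{\mathcal{B}}
\def\Fc{\mathcal{F}}
\def\dra{\dashrightarrow}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fano}{Fano}

\title[Hypersurfaces of general type in quadrics]{The degree of irrationality of hypersurfaces of general type in quadrics and other varieties}
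\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

For a complex variety $X$ of dimension $n$, the \emph{degree of irrationality} $\irr(X)$ is the least $\delta$ such that $X$ is birational to a $\delta$-sheeted cover of $\PP^n$. Let $\Quad\subset\PP^{n+2}$ be a smooth quadric. Stapleton and Ullery \cite[Thm.~A]{SU} proved that a very general $X\in|\Oc_\Quad(d)|$ has $\irr(X)=d$ when $d\ge 2n$. Such an $X$ is already of general type when $d\ge n+2$. We determine $\irr(X)$ in this whole range, apart from finitely many pairs $(n,d)$, and we describe the maps of low degree. We always assume $n\ge2$.

\begin{thmA}
There is an absolute constant $d_0$ with the following property. If $d\ge\max\{n+2,d_0\}$ and $X\in|\Oc_\Quad(d)|$ is very general, then
$$
\irr(X)=\begin{cases} d&\text{if } d\ge 2n-1,\\ d-1&\text{if } d\le 2n-2.\end{cases}
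$$
Moreover, every dominant rational map of degree at most $d$ from $X$ to a uniruled $n$-fold has degree at least $\irr(X)$, and is the restriction of a rational fibration of $\Quad$ in lines.
\end{thmA}

The second case is exactly the case in which $X$ contains a line.

The model for such results is the computation for hypersurfaces of degree $d\ge 2n+1$ in $\PP^{n+1}$, begun by Bastianelli, Cortini and De Poi \cite{BCD} and completed in \cite{BDELU}. Levinson, Stapleton and Ullery \cite{LSU} treated smooth divisors in an arbitrary variety $Y$. They showed that the maps computing $\irr(X)$ extend to fibrations of $Y$ in curves once $d$ is large in terms of $Y$. Chen, Church and Zhao \cite{CCZ} found multiplicative lower bounds for complete intersections whose degrees are large compared with $n$. For hypersurfaces of smaller degree, reduction modulo $p$ gives the lower bounds of Chen--Stapleton \cite{CS} and Fiammengo \cite{Fi}. See \cite{CM} for a survey.

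Theorem A rests on an extension theorem of the kind proved in \cite{LSU}. It requires $X$ to be very general, but it is uniform in $Y$ and $n$.

\begin{thmB}
For each integer $\lambda\ge1$ there is a constant $\gamma$ with the following property. Let $Y\subset\PP^M$ be a smooth projective variety of dimension $n+1$, cut out by forms of degree at most $d/2$, and let $X\in|\Oc_Y(d)|$ be a very general hypersurface section. Assume that $d\ge\max\{n,\gamma\}$ and that $\omega_X(-1)$ is effective. Then every dominant map
$$
\phi\colon X\dra B
$$
of degree $\delta\le\lambda d$ to a uniruled $n$-fold extends to a map $Y\dra B$ whose general fiber is a curve of degree $e_0$, where
$$
de_0-\gamma\sqrt d\le\delta\le de_0 .
$$
\end{thmB}

The condition on $\omega_X$ holds for every $Y$ if $d\ge n+3$. As a second application we treat cubics of any dimension. The cases $n=2,3$ were studied in \cite[Thm.~B]{SU}.

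\begin{thmC}
There is an absolute constant $\gamma$ with the following property. Let $Y\subset\PP^{n+2}$ be a smooth cubic and let $X\in|\Oc_Y(d)|$ be very general, with $d\ge\max\{n+1,\gamma\}$. Then $2d-\gamma\sqrt d\le\irr(X)\le 2d$. If also $d\ge 2n+\gamma\sqrt d$, then $\irr(X)=2d$.
\end{thmC}

The arguments of \cite{BCD,BDELU,SU,LSU} start from the Cayley--Bacharach condition for $|\omega_X|$, which says little when $\omega_X=\Oc_X(1)$. We instead pull back a rational curve in $B$ and count the deformations that the resulting curve must have in order to follow those of $X$. This is a form of the variational method of Clemens, Ein and Voisin \cite{Cl,Ein,Vo}. We combine it with Castelnuovo's method of hyperplane sections and the linear Kneser theorem. To pass from Theorem B to Theorem A, we show by a topological argument that the lines of a fibration of $\Quad$ cannot have two base points on $X$.

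Our constants are large and we do not compute them. The method does not reach the Calabi--Yau and Fano cases; see \S6.

\section{Background}

In \S\S1--3, $Y$, $X$ and $\lambda$ are as in Theorem B, and $d$ is large in terms of $\lambda$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $d\to\infty$ and are uniform in everything except $\lambda$ and any constants explicitly fixed. Let $\kk_Y$ be a countable field of definition of $Y$. We write $X=Y\cap\{F=0\}$, where the coefficients of $F$ are algebraically independent over $\kk_Y$. Let $\kk_0$ be the algebraic closure of the field they generate over $\kk_Y$.

\begin{definition}
Let $\Omega\supset\kk_0$ be algebraically closed, and let $C$ be a smooth connected projective curve over $\Omega$. A nonconstant map $f\colon C\to X_\Omega$ is \emph{moving} if its image lies in no proper closed subset defined over $\kk_0$. We write $g$ for the genus of $C$ and $e=\deg f^*\Oc(1)$.
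\end{definition}

A moving curve spreads out to a family dominating $X$, so its normal sheaf is generically generated by sections. Hence
\begin{equation}\label{genus}
2g-2\ge\deg f^*\omega_X\ge e .
\end{equation}
In particular $e\ge4$, and Clifford's theorem gives $h^0(f^*\Oc(1))\le e/2+1$.

For subspaces $U,U'$ of a field, $UU'$ denotes the span of the products.

\begin{theorem}[Hou--Leung--Xiang \cite{HLX}]\label{kneser}
Let $E/\kk$ be a finite separable extension and let $U,U'\subset E$ be nonzero subspaces. Let $E_0$ be the subfield $\{a: aUU'\subset UU'\}$. Then $\dim UU'\ge\dim U+\dim U'-\dim E_0$.
\end{theorem}

We need two standard facts of linear additive theory; compare \cite{EL}.

\begin{lemma}\label{olson}
Let $E/\kk$ be separable of degree $e$.
\begin{enumerate}
\item If $1\in U$ and $U$ generates $E$, then $\dim U^m\ge\min\{e,\frac m2\dim U\}$.
\item If $\dim U+\dim U'>e$, then $UU'=E$.
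\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $U^m\neq E$. Its stabilizer $E_0$ is a proper subfield, so $V=E_0U$ strictly contains $E_0$ and $\dim V\ge2\dim E_0$. We have $V^m=U^m$, and each $V^i$ with $i\le m$ has stabilizer $E_0$. Theorem \ref{kneser} gives $\dim V^i\ge\dim V^{i-1}+\frac12\dim V$ for $2\le i\le m$.

(2) If $a\ne0$ is orthogonal to $UU'$ for the trace form, then $aU'\subset U^\perp$.
\end{proof}

Finally we recall some results on subvarieties.

\begin{theorem}\label{known}
Let $V\subset\PP^{n+2}$ be a very general hypersurface of degree $d\ge3$.
\begin{enumerate}
\item \cite[Thm.~2.1]{DM} $V\cap\Quad$ contains a line if and only if $d\le 2n-2$.
\item \cite{Ein} If $d\ge 2n+1-r$, every $r$-dimensional subvariety of $V\cap \Quad$ has a desingularization of positive geometric genus.
\item \cite[Prop.~3.8]{BDELU} If $d\ge 2n+2$, every curve in $V$ has gonality at least $d-2n-1$.
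\end{enumerate}
\end{theorem}

\section{Curves on a very general hypersurface}

Let $f\colon C\to X_\Omega$ be a moving curve. Let $t\colon C\to\PP^1$ be a map of degree $\delta$ such that $(f,t)$ is birational onto its image. In this section we compare the Hilbert function of $C$ in $\PP^M\times\PP^1$ with its deformations. Let $A$ and $R$ be the polar and ramification divisors of $t$.

We use generic coordinates. Let $z_0,\dots,z_M$ be coordinates on $\PP^M$, let $a_{ij}$ be indeterminates for $0\le i,j\le M$, and set
$$
\kk=\Omega(a_{ij}),\qquad L=\kk(C),\qquad \ell_i=\sum_j a_{ij}z_j,\qquad x_i=\ell_i/\ell_0\in L .
$$
Automorphisms of $\kk/\Omega$ permute $x_1,\dots,x_M$ arbitrarily. The divisor $Z$ of $\ell_0$ on $C_\kk$ is a single reduced closed point of degree $e$, because the universal hyperplane section is a projective bundle over $C$. It is disjoint from $A+R$. Let $E$ be its residue field.

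A polynomial has \emph{bidegree} $(j,s)$ if it has degree $j$ in the $x_i$ and degree $s$ in $t$. Let
$$
W(j,s)\subset H^0(jZ+sA)\subset L
$$
consist of the values of the polynomials of bidegree $\le(j,s)$, and put $h(j,s)=\dim_\kk W(j,s)$. Define $W_3(j,s)$ in the same way using only $x_1,x_2,x_3,t$. An \emph{equation} is a nonzero polynomial in $x_1,x_2,x_3,t$ which vanishes on $C$. It is a \emph{plane equation} if it does not involve $x_3$.

For a finite-dimensional subspace $W\subset L$, put
$$
\gr_iW=\{(w/x_1^i)|_Z : w\in W,\ \ord_Zw\ge-i\}\subset E .
$$
Then $\dim W=\sum_i\dim\gr_iW$ and $\gr_iW\cdot\gr_{i'}W'\subset\gr_{i+i'}(WW')$. For a subspace of $H^0(jZ+sA)$, only the pieces with $-s\delta/e\le i\le j$ can be nonzero.

\begin{lemma}\label{growth}
Suppose $\dim\gr_iW(j,s)\ge u>0$ for some $i$. Let $m\ge1$ and $s^+=m(s+1)$. Then for all $J$
$$
h(J,s^+)\ge\big(J-m(j+1)\big)\min\{e,mu/2\}.
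$$
If $mu\ge2e$, then $g\le m(j+1)e+s^+\delta+1$. When $s=0$ and $f$ is birational onto its image, the same holds with $s^+=0$.
\end{lemma}

\begin{proof}
The space $\gr_1W(1,1)$ contains $1$, $t$ and all $x_l/x_1$, so it generates $E$. Thus $U=\gr_{i+1}W(j+1,s+1)$ has dimension at least $u$. After division by a nonzero element of $\gr_iW(j,s)$, it contains $1$ and generates $E$. Multiplying by powers of $x_1$, we see that at least $J-m(j+1)$ of the pieces of $W(J,s^+)$ contain $U^m$. Now apply Lemma \ref{olson}(1).

The genus bound follows because $h(J,s^+)\le Je+s^+\delta+1-g$ for $J\gg0$. In the birational case use $W(1,0)$ in place of $W(1,1)$.
\end{proof}

We record deformations by derivations. Let $\Dc_s$ be the $\kk$-vector space of derivations $\theta$ of $L$ such that $\theta|_\kk=\sum_{b=0}^st^b\partial_b$ for some derivations $\partial_b$ of $\kk$. For a polynomial $P$, let $P^\theta$ be the result of applying $\sum t^b\partial_b$ to its coefficients. Define
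\begin{align*}
U_s&=\{\theta x_3:\theta\in\Dc_s,\ \theta x_1=\theta x_2=\theta t=0\},\qquad u_s=\dim U_s,\\
\widetilde U&=\{\theta x_3:\theta\in\Dc_0,\ \theta x_1=\theta x_2=0\}\supset U_0 .
\end{align*}

\begin{lemma}\label{deform}
\begin{enumerate}
\item $U_s\subset H^0(Z+sA)$ and $\widetilde U\subset H^0(Z)$.
\item For every $s\ge0$,
\begin{equation}\label{main}
h(d,s)\le g+3e+(2s+2)\delta+d\,u_s .
\end{equation}
\item If there is an equation of bidegree $\le(j,s')$, then $pU_s\subset W_3(j,s+s')$ for some $p\in L^\times$. If $s'=0$, then also $p\widetilde U\subset W_3(j,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\theta\in\Dc_s$. Work at a geometric point of $C_\kk$ with local parameter $z$. Write $'$ for $d/dz$ and put $w=s\cdot\ord A$. Extend each $\partial_b$ by $\partial_bz=0$; these extensions do not lower orders of vanishing. So $\theta=\theta_0+\alpha\,d/dz$, where $\theta_0$ lowers orders by at most $w$.

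If $\theta t=0$, then $\alpha=-\theta_0t/t'$, so $\ord\alpha\ge-w-\ord R$. Therefore
\begin{equation}\label{first}
\theta t=0\quad\Longrightarrow\quad\theta x_1\in H^0(2Z+R+sA).
\end{equation}
We claim that
\begin{equation}\label{second}
\theta x_1=\theta x_2=0\ \text{ or }\ \theta x_1=\theta t=0\quad\Longrightarrow\quad\theta x_i\in H^0(Z+sA)\text{ for all }i.
\end{equation}
At a point of $Z$, the relation $\theta x_1=0$ gives $\ord\alpha\ge1-w$, which suffices. Elsewhere we need $\ord(\alpha x_i')\ge-w$, and we know this for each $i$ with $\theta x_i=0$.

The generic linear space $\{\ell_0=\ell_1=\ell_2=0\}$ misses every tangent line to a branch of $f(C)$. So $x_1'$ or $x_2'$ has the least order among the $x_i'$, which settles the first case. In the second case $\ord\alpha\ge-w$ away from $R$. The points of $R$ are defined over $\Omega$, so there $x_1'$ has the least order. This proves \eqref{second}, and hence (1).

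(2) Consider the $\theta\in\Dc_s$ which kill $t$ and $\kk_Y(a_{ij})$. Write $F$ as a polynomial in the $x_i$. Its coefficients are algebraically independent over $\kk_Y(a_{ij})$, so $F^\theta$ can be any polynomial of bidegree $\le(d,s)$. In $L$ we have $F^\theta=-\sum F_{x_i}\theta x_i$.

The functions $x_1,\dots,x_{n+1}$ are \'etale coordinates on $Y$ at the generic point of $C$, and $\theta$ kills the coefficients of the forms defining $Y$. So $h(d,s)$ is at most the rank of
$$
\theta\mapsto(\theta x_1,\dots,\theta x_{n+1}).
$$
By \eqref{first} the first coordinate has rank at most $h^0(2Z+R+sA)=g-1+2e+(s+2)\delta$. On its kernel the second has rank at most $e+s\delta+1$, by \eqref{second}. On the kernel of both, each of the remaining $n-1\le d$ coordinates has rank at most $u_s$.

(3) Among the equations of bidegree $\le(j,s')$, choose $P$ of least degree in the $x_i$. Some partial derivative $P_{x_i}$ is nonzero on $C$, and by symmetry we may take $i=3$. Applying $\theta$ to $P=0$ gives $P_{x_3}\theta x_3=-P^\theta$.
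\end{proof}

The next lemma is the simplest case of our main argument. By Lemmas \ref{growth} and \ref{deform}(3), a large space of deformations forces a Hilbert function which is too large for \eqref{main}.

\begin{lemma}\label{small}
Fix $N$. If $f$ is birational onto its image and $e\le Nd$, then $\dim\widetilde U=o(e)$. Moreover, for large $d$ every moving curve has degree at least $d/2$.
\end{lemma}

\begin{proof}
The space $\widetilde U$ does not depend on $t$, so we may choose $t$ with $\delta\le e$. Then \eqref{main} gives
\begin{equation}\label{mainzero}
h(d,0)\le g+5e+d\dim\widetilde U .
\end{equation}
Fix $\eta>0$ and suppose $\dim\widetilde U\ge\eta e$. Put $j=\lceil d^{2/3}\rceil$. Since $\binom{j+3}3>je+1$, there is an equation of bidegree $\le(j,0)$. The space $p\widetilde U$ has at most two nonzero pieces, so some piece of $W(j,0)$ has dimension at least $\eta e/2$. Lemma \ref{growth} with $m=\lceil4/\eta\rceil$ gives $h(d,0)\ge(1-o(1))de$ and $g=o(de)$. But $\dim\widetilde U\le e/2+1\le3e/4$ by \eqref{genus}. This contradicts \eqref{mainzero}.

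For the last statement, suppose $f$ is birational onto its image and $e<d/2$. The projection $(x_1,x_2)$ is birational onto a plane curve of degree $e$. So $h(d,0)\ge de-e^2/2$ and $g\le e^2/2$. Then \eqref{mainzero} gives $d\le e+5+o(d)$, a contradiction.
\end{proof}

Let $P$ be an irreducible plane equation of bidegree $(e_0,\sigma)$. B\'ezout's theorem in $\PP^2\times\PP^1$ shows:
\begin{equation}\label{bezout}
\text{if }j\sigma+se_0<e,\text{ then }P\text{ divides every plane equation of bidegree}\le(j,s).
\end{equation}
We now lift the surface $\{P=0\}$ to $\PP^M\times\PP^1$ by differentiating with respect to the projection. The idea is in the spirit of Laudal's generalized trisecant lemma \cite{La}.

\begin{lemma}\label{lift}
Assume $8e_0\sigma<e$. Then the image of $C$ lies on an integral surface $S\subset\PP^M\times\PP^1$, defined over $\Omega$, which $(x_1,x_2,t)$ maps birationally onto $\{P=0\}$. Its general fiber over $\PP^1$ has degree $e_0$. Furthermore:
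\begin{enumerate}
\item If $S\not\subset X\times\PP^1$, then $e\le d\sigma$.
\item If $S\subset X\times\PP^1$, then $e_0\ge d/2$.
\item Fix $N$. If $S\subset X\times\PP^1$, $e_0\le Nd$ and $e_0(2\sigma+s)<e$, then
$$u_s\le o(d)\,(e/\delta+s+1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L=\kk(x_1,t)$, and the irreducible relation between $x_1$ and $t$ has degree $e>\sigma$ in $t$. So $P$ involves $x_2$, and $P_{x_2}$ is nonzero on $C$ by \eqref{bezout}. Let $\Sigma=\{P=0\}$, and let $\Oc$ be its local ring at the generic point of $C$. Then $\Oc$ is essentially \'etale over $\kk[x_1,t]$, with residue field $L$.

Let $\partial_{ij}=\partial/\partial a_{ij}$ act on $L$, trivially on $\Omega(C)$. Put $y_j=z_j/\ell_0$ and $x_0=1$. Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed statement is true or false. In $L$ we have
\begin{gather}
\partial_{ij}x_1=([i=1]-[i=0]x_1)\,y_j,\label{flow}\\
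\partial_{ij}y_l=-[i=0]\,y_jy_l,\qquad \sum_ja_{bj}y_j=x_b\quad(b=0,1,2).\label{rels}
\end{gather}
Applying $\partial_{2j}$ to $P=0$ shows that $\tilde y_j=-P^{\partial_{2j}}/P_{x_2}\in\Oc$ restricts to $y_j$.

Extend $\partial_{ij}$ from $\kk$ to $\Oc$ by $\partial_{ij}t=0$ and by \eqref{flow} with $\tilde y_j$ in place of $y_j$. By \'etaleness this extension exists and induces $\partial_{ij}$ on $L$. So the $\tilde y_j$ satisfy \eqref{rels} on $C$.

If $T$ is a polynomial in $x_1,x_2,t$ of bidegree $\le(e_0,\sigma)$, the chain rule expresses $P_{x_2}^2\partial_{ij}T$ as a polynomial of bidegree $\le(3e_0,3\sigma)$. Hence, after clearing denominators, the relations \eqref{rels} for the $\tilde y_j$ have bidegree $\le(4e_0,4\sigma)$. By \eqref{bezout} they hold on $\Sigma$.

It follows that $t$ and the ratios of the $\tilde y_j$ are killed by every $\partial_{ij}$, and that they generate $\kk(\Sigma)$ over $\kk$. The constants of a differential field are linearly disjoint from any differential subfield, over the constants of the latter. So these elements generate a field of transcendence degree $2$ over $\Omega$.

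Let $S$ be the closure over $\Omega$ of the point $([\tilde y_0:\dots:\tilde y_M],t)$. It contains the image of $C$, and it projects birationally onto $\Sigma$. This generic projection has no base points on $S$. Hence the general fiber of $S\to\PP^1$ has degree $e_0$, and $\Oc_{\PP^M}(1)$ has self-intersection $\sigma$ on $S$.

(1) Some form of degree at most $d$ vanishes on $C$ but not on $S$.

(2) Let $\Omega'$ be an algebraic closure of $\Omega(t)$. The components $D_i$ of the geometric generic fiber of $S\to\PP^1$ are moving curves over $\Omega'$. Apply Lemma \ref{small}.

(3) Let $\theta\in\Dc_s$ kill $x_1,x_2,t$. Then $P^\theta$ vanishes on $C$, so it is divisible by $P$, by \eqref{bezout}. Thus $\theta$ lifts to a derivation $\tilde\theta$ of $\Oc$ which kills $x_1,x_2,t$ and preserves $\kk(t)$. The element $\theta x_3$ is the restriction to $C$ of $\tilde\theta(\ell_3/\ell_0)\in\Oc$.

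Extend scalars algebraically from $\kk(t)$ to $\Omega'(a_{ij})$. Then $\tilde\theta(\ell_3/\ell_0)$ lies in $\bigoplus_i\widetilde U(D_i)$, which has dimension $o(d)$ by Lemma \ref{small}. So the $\kk(t)$-span of $U_s$ has dimension $o(d)$. In other words, $U_s$ consists of sections of a subbundle $\bigoplus\Oc_{\PP^1}(b_i)\subset t_*\Oc_C(Z+sA)$ of rank $o(d)$. Each $b_i$ satisfies $b_i\delta\le e+s\delta$, and (3) follows.
\end{proof}

\section{Maps of low degree from a very general hypersurface}

In this section we prove Theorem B. The main step is the corresponding statement for curves. We keep the notation of \S2, with $\Omega=\CC$.

\begin{proposition}\label{key}
If $\delta\le\lambda d$, then the image of $C$ lies on an integral surface in $\PP^M\times\PP^1$ whose general fiber over $\PP^1$ has degree $e_0$, where $\delta/e_0\ge d-O(\sqrt d)$.
\end{proposition}

Put
$$
N=10^5\lambda,\qquad c=1/(20N^2),\qquad\varepsilon=c/20 .
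$$
Pulling back $C$ by a general map $\PP^1\to\PP^1$ keeps it smooth and connected. It preserves $\delta$ and the general fibers of $t$, and it multiplies $e$ by any integer we choose. So we may assume that $20N^2d^2\delta$ divides $e$. We first show that the genus is much larger than \eqref{genus} predicts.

\begin{lemma}\label{biggenus}
With these assumptions, $g\ge\varepsilon de$.
\end{lemma}

\begin{proof}
Suppose $g<\varepsilon de$. Put $r=ce/d^2$ and $s=dr$. Then $ds=ce$ and $s\delta<e$.

\emph{Step 1: $u_s$ is large.} By Lemma \ref{lift}(1),(2), an irreducible plane equation of bidegree $\le(d,s)$ has $e_0\ge d/2$. Hence $h(d,s)\ge d^2s/8$. Write
$$
h(d,s)=\kappa d^2s=\kappa c\,de .
$$
Then $\kappa\ge1/8$, and $\kappa c\le2$ because $h(d,s)\le de+s\delta+1$. Now \eqref{main} gives
\begin{equation}\label{ularge}
u_s\ge\kappa ce/2\ge ce/16 .
\end{equation}

\emph{Step 2: $\kappa$ is bounded.} Put $j=\lceil d^{2/3}\rceil$ and $s'=\lceil12e/j^2\rceil$, so that $s'+1\le s$. Since $\binom{j+3}3(s'+1)>je+s'\delta+1$, there is an equation of bidegree $\le(j,s')$. The space $U_s$ has at most two nonzero pieces. By Lemma \ref{deform}(3), some piece of $W(j,s+s')$ therefore has dimension at least $\kappa ce/4$.

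Apply Lemma \ref{growth} with $m=\lceil8/(\kappa c)\rceil\le10/(\kappa c)$. For $s''=2ms\le20e/(\kappa d)$ we get
$$
h(d,s'')\ge(1-o(1))de .
$$
On the other hand $u_{s''}\le h^0(Z)+s''\delta\le e/2+1+s''\delta$. So \eqref{main} gives
$$
1-o(1)\le\varepsilon+\frac12+\frac{20\delta}{\kappa d}.
$$
Hence $\kappa\le60\delta/d$. In particular
\begin{equation}\label{kappa}
h(d,s)\le60\lambda d^2s<de/2\qquad\text{and}\qquad\delta\ge d/480 .
\end{equation}

\emph{Step 3: equations of low degree.} Let $j_1$ be minimal such that there is an equation $P_1$ of bidegree $\le(j_1,j_1r)$, and take $P_1$ irreducible. Let $j_2\ge j_1$ be minimal such that there is an equation $P_2$ of bidegree $\le(j_2,j_2r)$ not divisible by $P_1$. Either $P_1$ has degree $j_1$ in the $x_i$, or $j_1\ge2$ and $P_1$ has degree greater than $(j_1-1)r$ in $t$. In both cases, counting polynomials modulo multiples of $P_1$ gives
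$$
h(j,jr)\ge\min\{j,j_1\}\,j^3r/12\qquad(1\le j<j_2).
$$
Suppose also that $j\le d/8$. Then $W(j,jr)$ has at most $2j$ nonzero pieces. Lemma \ref{growth} with $m=\lfloor d/(4j)\rfloor$ gives
$$
h(d,s)\ge\frac d2\min\Big\{e,\ \frac{s\,j\min\{j,j_1\}}{384}\Big\}.
$$
By \eqref{kappa}, $j\min\{j,j_1\}\le Nd/2$ for all such $j$.

If $j_2>d/8$, take $j=\lfloor d/8\rfloor$ to get $j_1=O(1)$. Then Lemma \ref{deform}(3) gives $u_s=O(s)=O(e/d)$, contrary to \eqref{ularge}.

If $j_2\le d/8$, then $(j_1-1)(j_2-1)\le Nd/2$, so $j_1j_2\le Nd$. Eliminate $x_3$ from $P_1$ and $P_2$ by a resultant, or take $P_1$ itself if it does not involve $x_3$. This gives a plane equation of bidegree $\le(Nd,2Ns)$. Let $(e_0,\sigma)$ be the bidegree of an irreducible factor vanishing on $C$. By the choice of $c$, the numbers $8e_0\sigma$, $d\sigma$ and $e_0(2\sigma+s)$ are all less than $e$. Lemma \ref{lift}(1),(3) and \eqref{kappa} now give $u_s=o(e)$, again contrary to \eqref{ularge}.
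\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Since $(x_1,t)$ is birational onto its image, $g\le(e-1)(\delta-1)$. So $\delta\ge\varepsilon d$ by Lemma \ref{biggenus}.

Let $j=\lceil50\lambda/\varepsilon\rceil$, and suppose there is no plane equation of bidegree $\le(j,je/\delta)$. The space $W(j,je/\delta)$ has at most $3j$ nonzero pieces, so one of them has dimension at least $j^2e/(6\delta)$. Lemma \ref{growth} with $m=\lceil12\delta/j^2\rceil$ gives $g\le(48\lambda d/j+4j)e<\varepsilon de$, a contradiction.

Thus there is an irreducible plane equation $P$ of bidegree $(e_0,\sigma)$ with
$$
e_0=O(1),\qquad\sigma=O(e/d).
$$
Lemma \ref{lift} provides a surface $S$, and by parts (1) and (2) the number $y=e/\sigma$ is at most $d$. Put $x=\delta/e_0$. Both $x$ and $y$ tend to infinity with $d$. We must show that $x\ge d-O(\sqrt d)$.

The curve $S_\kk\cap\{\ell_0=0\}$ is integral over $\kk$. The generic projection $(x_2/x_1,t)$ maps it birationally onto a curve of bidegree $(e_0,\sigma)$ in $\PP^1\times\PP^1$, and embeds $Z$ in that curve. If $i\sigma+se_0<e$, a form of bidegree $(i,s)$ vanishing on $Z$ vanishes on this curve. If also $i\ge e_0$ and $s\ge\sigma$, we conclude that
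\begin{equation}\label{onZ}
\dim\gr_iW(i,s)\ge i\sigma+se_0-e_0\sigma .
\end{equation}
Let $s\ge\sigma$, write $e-se_0=z\sigma$, and assume $z>e_0$. By \eqref{onZ}, the space $\gr_iW(i,s)$ has codimension at most $(z-i+e_0)\sigma$ in $E$ for $e_0\le i<z$. For $i=\lceil z\rceil-1$ this codimension is at most $(e_0+1)\sigma$. Also by \eqref{onZ}, $\gr_{e_0+2}W(e_0+2,\sigma)$ has dimension at least $(e_0+2)\sigma$. So Lemma \ref{olson}(2) gives $\gr_iW(i,s+\sigma)=E$ for $i\ge z+e_0+2$. Summing over $i$, we obtain for every $J$
\begin{equation}\label{halphen}
h(J,s+\sigma)\ge Je-z^2\sigma/2-O(e).
\end{equation}

We use this twice. First take $J=d$ and $s=\sigma$, so that $z=y-e_0$. Lemma \ref{deform}(3) gives $u_{2\sigma}=O(\sigma)=O(e/d)$, so \eqref{main} yields
\begin{equation}\label{lower}
g/e\ge d-y/2-O(1)\ge d/2-O(1).
\end{equation}
Next take $J\gg0$ and apply Riemann--Roch. Since $s\delta=x(e-z\sigma)$, we get
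\begin{equation}\label{upper}
g\le s\delta+z^2\sigma/2+O(e)=xe-x^2\sigma/2+(z-x)^2\sigma/2+O(e).
\end{equation}
For $s=\sigma$ this gives $g/e\le y/2+O(1)$, so $y\ge d-O(1)$ by \eqref{lower}. If $x\ge y-e_0$ we are done. Otherwise we can choose $s\ge\sigma$ with $|z-x|\le1$, because $e_0\le\sigma$. As $\sigma\ge e/d$, the inequalities \eqref{lower} and \eqref{upper} give
$$
\frac d2\le x-\frac{x^2}{2d}+O(1),
$$
that is, $(d-x)^2=O(d)$.
\end{proof}

The passage from curves to a fibration follows \cite[Thm.~4.3]{BCD} and \cite{LSU}.

\begin{proof}[Proof of Theorem B]
Take $B$ smooth and projective. Let $X'\subset X\times B$ be any irreducible $n$-fold which dominates both factors and has degree at most $\lambda d$ over $B$. Pull $X'$ back to a rational curve through a very general point of $B$. The components dominating this curve are moving, so Proposition \ref{key} applies to each. On each resulting surface, monodromy permutes the components of the general fiber transitively. So the following holds for a very general $b\in B$, and hence for the geometric generic point.
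\begin{itemize}
\item[($*$)] The fiber $X'_b$ lies on a reduced curve $D_b$ of degree at most $2\lambda$, and each component $D'$ of $D_b$ contains at least $(d-O(\sqrt d))\deg D'$ points of $X'_b$.
\end{itemize}
In particular every such $X'$ has degree greater than $d/2$ over $B$.

Now let $X'$ be the graph of $\phi$, and put $e_0=\deg D_b$. Distinct irreducible curves of degree at most $2\lambda$ meet in at most $4\lambda^2$ points. So $\delta\ge de_0-O(\sqrt d)$, and the curve in ($*$) is unique. It therefore descends to $\CC(B)$, and it is irreducible over that field because $X'$ is. By B\'ezout's theorem $D_b\subset Y$, and by Lemma \ref{small} no component of $D_b$ lies in $X$.

After blowing up $B$ we obtain a flat family $\Fc\to B$ of such curves, with $\Fc$ integral, and a map $\pi\colon\Fc\to Y$. Its image strictly contains $X$, so $\pi$ is surjective. Write
$$
[\pi^*X]=[X']+\Delta .
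$$
Here $\Delta$ is an effective cycle, of degree $de_0-\delta=O(\sqrt d)$ over $B$.

Suppose a component of $\Delta$ dominates $X$. By Lemma \ref{small}, $X$ is not covered by curves of degree at most $2\lambda$, so this component also dominates $B$. It then has degree greater than $d/2$ over $B$, which is impossible. Thus $(\deg\pi)[X]=\pi_*[\pi^*X]=[X]$. So $\pi$ is birational, and $Y\dra\Fc\to B$ extends $\phi$.
\end{proof}

\section{Hypersurfaces in a quadric}

In this section $X\in|\Oc_\Quad(d)|$ is very general with $d\ge n+2$, and we prove Theorem A. We begin with the upper bound, which comes from the construction of \cite[Prop.~2.2]{SU}.

\begin{lemma}\label{upperQ}
We have $\irr(X)\le d$. If $d\le2n-2$, then $\irr(X)\le d-1$.
\end{lemma}

\begin{proof}
Projection from a line $\ell_0\subset\Quad$ fibers $\Quad$ in lines meeting $\ell_0$. As $X$ is not uniruled, the restriction to $X$ is dominant. It has degree at most $d$, and at most $d-1$ if $\ell_0\subset X$. Apply Theorem \ref{known}(1).
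\end{proof}

A \emph{congruence} is a family of lines $\ell_b\subset\Quad$ parametrized by a smooth projective $n$-fold $B$. Its \emph{order} is the number of $b$ for which $\ell_b$ contains a general point $o\in\Quad$.

\begin{proposition}\label{index}
Let $2\le k\le d/2$. Suppose that for the general line of a congruence one can choose, rationally in $b$, a subscheme $\xi_b\subset X\cap\ell_b$ of length $k$. Then the order is divisible by every prime $p$ which divides both $\binom dk$ and $\binom{d-1}{k-1}$. In particular the order is not one.
\end{proposition}

\begin{proof}
Such a prime exists. Otherwise $k\binom dk=d\binom{d-1}{k-1}$ would force $\binom dk$ to divide $d$. All homology and cohomology groups below have coefficients in $\mathbb{F}_p$.

The variety of lines $\Fano(\Quad)$ is smooth of dimension $2n-1$. Put
\begin{align*}
\Gc&=\{(\ell,\xi):\ell\in\Fano(\Quad),\ \xi\in\mathrm{Sym}^k\ell\},&\Bc&=\{(\ell,\xi)\in\Gc:\xi\subset X\},\\
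\Gc'&=\{(a,\ell,\xi):(\ell,\xi)\in\Gc,\ a\in\xi\},&\Bc'&=\{(a,\ell,\xi)\in\Gc':a\in X\}.
\end{align*}
Over $\Fano(\Quad)$, the variety $\Gc$ is a $\PP^k$-bundle and $\Gc'$ is a $\PP^1\times\PP^{k-1}$-bundle. The map $\nu\colon\Gc'\to\Gc$ is finite and flat, and it sends $V'=\Gc'\setminus\Bc'$ into $V=\Gc\setminus\Bc$. The scheme $\Bc$ is the zero locus of $F$ in the rank $k$ bundle with fibers $H^0(\Oc_\xi(d))$. Forms of degree $d$ generate this bundle, so $\Bc$ is smooth of dimension $2n-1$.

The lines through $o$ form a smooth quadric $Q_o\subset\Fano(\Quad)$ of dimension $n-1$. A subscript $o$ will denote the part of a space lying over $Q_o$. Since $o\notin X$, the map $\Bc_o\to Q_o$ is finite of degree $\binom dk$. After blowing up $B$ we have a morphism $B\to\Bc$, and the order is its intersection number with $\Bc_o$. So it suffices to show that
$$
[\Bc_o]=0\quad\text{in }H_{2n-2}(\Bc).
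$$

\emph{Step 1: $\nu^*\colon H^{2n+2k-1}(V)\to H^{2n+2k-1}(V')$ is injective.} This adapts the Lefschetz theorem for maps with large fibers \cite{GM}. Let $\mathbf{A}$ be the affine space of linear functionals $\mu$ on $H^0(\Oc_\Quad(d))$ with $\mu(F)=1$. For a finite subscheme $\xi$, let $\langle\xi\rangle$ be the space of functionals which factor through $H^0(\Oc_\xi(d))$. Put
$$
T=\{(\ell,\xi,\mu)\in\Gc\times\mathbf{A}:\mu\in\langle\xi\rangle\}.
$$
This is a bundle of affine spaces over $V$, and the projection $\rho\colon T\to\mathbf{A}$ is proper.

Subschemes of length at most $2k\le d$ impose independent conditions on forms of degree $d$. So $\langle\xi\rangle\cap\langle\xi'\rangle=\langle\xi\cap\xi'\rangle$ when $\xi,\xi'$ have length at most $k$. Hence each $\mu\in\rho(T)$ lies in $\langle\xi_\mu\rangle$ for a smallest subscheme $\xi_\mu$ of some length $j\le k$, and $\rho^{-1}(\mu)=\{(\ell,\xi):\xi\supset\xi_\mu\}$.

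The locus $j=1$ is a closed copy of $\Quad\setminus X$ in $\mathbf{A}$, and its preimage in $T$ is $V'$. For $j\ge2$ the scheme $\xi_\mu$ determines $\ell$, so the fiber is $\PP^{k-j}$. The $\mu$ with this value of $j$ form a set of dimension at most $(2n-1)+j+(j-1)$.

Let $\iota$ be the inclusion of $T\setminus V'$ in $T$. By the last paragraph, the support of $R^b\rho_*\iota_!\mathbb{F}_p$ has dimension at most $2n+2k-2-b$. Artin's vanishing theorem on $\mathbf{A}$ and the Leray spectral sequence give $H^i(T,V')=0$ for $i>2n+2k-2$. This proves Step 1.

\emph{Step 2: $[\Bc_o]$ vanishes.} The cycle $\Bc_o$ lies in the open subset $\{o\notin\xi\}$ of $\Gc_o$. This subset is a bundle of affine spaces over $Q_o$, and $p$ divides $\binom dk$. So $[\Bc_o]=0$ in $H_{2n-2}(\Gc_o)$. Hence there is a class $\beta\in H^{2k-1}(V_o)$ whose coboundary in $H^{2k}_{\Bc_o}(\Gc_o)=H_{2n-2}(\Bc_o)$ is $[\Bc_o]$.

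The coboundary of $\nu^*\beta\in H^{2k-1}(V'_o)$ is the class $[\nu^{-1}\Bc_o]\in H_{2n-2}(\Bc'_o)$. This cycle lies in the open subset $\{o\notin\xi\}$ of $\Bc'_o$. That subset is a bundle of affine spaces over the section of $X$ by the tangent hyperplane to $\Quad$ at $o$. The cycle has degree $\binom{d-1}{k-1}$ over this section, so its class is zero. Since $\Gc'_o$ has no odd cohomology, it follows that $\nu^*\beta=0$.

Let $\beta_1\in H^{2n+2k-1}(V)$ be the image of $\beta$ under the Gysin map of $V_o\subset V$. Both $V$ and $V'$ are smooth over $\Fano(\Quad)$, so the Gysin maps commute with $\nu^*$. Thus $\nu^*\beta_1=0$, and $\beta_1=0$ by Step 1. The coboundary of $\beta_1$ is $[\Bc_o]\in H_{2n-2}(\Bc)$, which is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\phi\colon X\dra B$ be dominant of degree $\delta\le d$, with $B$ uniruled. Since $\omega_X=\Oc_X(d-n-1)$, Theorem B applies with $\lambda=1$. It shows that $\phi$ comes from a congruence of order one, and that $k=d-\delta=O(\sqrt d)$. Removing $\phi^{-1}(b)$ from $X\cap\ell_b$ leaves a subscheme of length $k$. So $k\le1$ by Proposition \ref{index}. In view of Lemma \ref{upperQ}, it remains to exclude $k=1$ when $d\ge2n-1$.

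In that case the residual point defines a map $B\dra X$. Let $Z$ be the closure of its image. Since $\Quad$ dominates $B$, the variety $Z$ is unirational. So $\dim Z\le1$ by Theorem \ref{known}(2). The lines through one point do not cover $\Quad$, so $Z$ is a curve.

The lines of $\Quad$ meeting $Z$ form an irreducible family of dimension $n$, so they are the lines of our congruence. The tangent hyperplane to $\Quad$ at a general point $o$ meets $Z$ in $\deg Z$ distinct points. These give distinct lines through $o$, because the secants of $Z$ contained in $\Quad$ do not cover $\Quad$. Indeed, either they sweep out at most a surface, or the span of $Z$ lies in $\Quad$. Hence $\deg Z=1$, contrary to Theorem \ref{known}(1).
\end{proof}

\begin{remark}\label{unique}
Bastianelli and Pacienza \cite[Thm.~C]{BP} show that for large $d$ with $3n/2<d\le2n-2$, every rational curve on $X$ is a line. In this range the variety $Z$ above must be a line. So every map computing $\irr(X)$ is birationally equivalent to projection from a line in $X$.
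\end{remark}

\section{Hypersurfaces in a cubic}

Let $Y\subset\PP^{n+2}$ be a smooth cubic, given by a symmetric trilinear form $\Phi$. To prove Theorem C we need to know that $Y$ has no fibration in lines.

\begin{lemma}\label{noline}
There is no rational map assigning to a general $y\in Y$ a line in $Y$ through $y$.
\end{lemma}

\begin{proof}
The projectivized tangent bundle $\PP(T_Y)$ has dimension $2n+1$. Let $T\subset\PP(T_Y)$ be the divisor of pairs $(y,\ell)$ such that $\ell$ has contact at least $3$ with $Y$ at $y$. For $\ell=\langle y,v\rangle$, its equations are
$$
\Phi(y,y,y)=\Phi(y,y,v)=\Phi(y,v,v)=0 .
$$
If their differentials were dependent, the linear forms $\Phi(y,y,\cdot)$, $\Phi(y,v,\cdot)$ and $\Phi(v,v,\cdot)$ would be proportional. The gradient of the cubic would then vanish somewhere on $\ell$. So $T$ is smooth.

Taking the third point of $\ell\cap Y$ identifies $\PP(T_Y)\setminus T$ with
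$$
\{(y,y')\in Y\times Y:\Phi(y,y,y')=0,\ \Phi(y,y',y')\ne0\},
$$
which is affine. By the Lefschetz theorem, every class in $H^{2n-2}(T,\mathbb{Z})$ comes from $\PP(T_Y)$. It therefore has even degree on the general fiber of $T\to Y$, which is a quadric in $\PP^n$. So $T\to Y$ has no rational section.
\end{proof}

\begin{proof}[Proof of Theorem C]
Projection from a line in $Y$ gives $\irr(X)\le2d$. Let $\phi\colon X\dra\PP^n$ have degree $\delta\le 2d$. Since $\omega_X=\Oc_X(d-n)$, Theorem B extends $\phi$ to a fibration of $Y$ in curves of degree at most $2$. By Lemma \ref{noline} the general fiber is a smooth conic. So $\delta\ge2d-O(\sqrt d)$.

These conics have no common point $z$. To see this we use residual lines, as in \cite[\S3]{SU}. Given a general $y'\in Y$, let $y$ be the third point of $Y$ on the line $\langle z,y'\rangle$. The plane of the conic through $y$ contains $y'$, but the conic does not. So the line residual to the conic passes through $y'$, contrary to Lemma \ref{noline}.

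Suppose $\delta<2d$. Then the cycle $\Delta$ in the proof of Theorem B has a component dominating $\PP^n$, with degree $O(\sqrt d)$. We have just seen that its image in $X$ is not a point. Restricting to a general line in $\PP^n$ gives a curve in $X$ of gonality $O(\sqrt d)$. If $d\ge2n+\gamma\sqrt d$ with $\gamma$ large, this contradicts Theorem \ref{known}(3).
\end{proof}

\section{Open problems}

Theorem A falls short of the following statement.

\begin{question}
Does the formula of Theorem A hold for all $n\ge2$ and $d\ge2$?
\end{question}

The proof of Proposition \ref{index} does not use $d\ge n+2$. What is missing in lower degree is the collinearity of the fibers. Our proof of it needs \eqref{genus}, which is not available when $d\le n+1$.

\begin{question}
Does the conclusion of Remark \ref{unique} hold for $n+2\le d\le3n/2$?
\end{question}

\begin{question}
In Theorem C, is $\irr(X)$ equal to $2d-2$ when $X$ contains a line, and to $2d$ otherwise?
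\end{question}

\end{document}
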